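\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}

\newcommand{\eps}{\epsilon}
\newcommand{\cut}{{\rm cut}}
\newcommand{\uh}{\underline{h}}
\newcommand{\ud}{\underline{d}}
\newcommand{\trel}{\tau_{\rm rel}}
\newcommand{\tmix}{\tau_{\rm mix}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cA}{{\cal A}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\prob}{\mathbb{P}}

\begin{document}

\title{Tilted Cutwidth and Convergence to Equilibrium at Fixed Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study logit dynamics for a coordination game on a network or, equivalently, Glauber dynamics for the Ising model in a non-negative field. Montanari and Saberi proved that on a fixed graph the convergence time is $\exp\{2\beta\Gamma_*+o(\beta)\}$ as the inverse noise $\beta$ tends to infinity, where $\Gamma_*$ is the largest tilted cutwidth of a subgraph.

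We prove a version of this law that is uniform over graphs and holds at fixed $\beta$. Up to polynomial factors, the whole effect of entropy lies within a shift of the field by $\eps$ per neighbor. In particular, on every graph the relaxation time is at most $4e^{2\beta\Gamma_*}$, with $\Gamma_*$ computed in the lowered field. The shift cannot be removed, and we determine its size: it is $(\log\beta-\log\log\beta+O(1))/(2\beta)$ for general graphs, and $\Theta(1/\beta)$ for graphs of bounded degree.
\end{abstract}

\section{Introduction}

Conventions and technologies spread through large populations whose members make mistakes at a small but steady rate. How long does this take, and which feature of the network decides it? For coordination games under logit dynamics, Montanari and Saberi \cite{MS} answered the question when the network is fixed and the noise vanishes. The time needed to reach the risk-dominant equilibrium is then
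\begin{equation}\label{eq:MS}
\tau_+=\exp\{2\beta\Gamma_*+o(\beta)\},\qquad \beta\to\infty,
\end{equation}
where $\Gamma_*$ is the largest tilted cutwidth of an induced subgraph. With $n$ players, their proof leaves an error of order $n$ in the exponent, because it sums over all configurations. It is therefore informative only when $\beta\Gamma_*\gg n$. It does not show that a large network with small $\Gamma_*$ converges quickly at any given level of noise.

A simple example shows what can go wrong. Take a player with $m$ pendant neighbors, each of whom slightly prefers the new strategy, and suppose that she wants to switch only when nearly all of them have switched. Without noise there is no obstacle: they move first and she follows. With noise, a positive fraction of them plays the old strategy at any moment, and she may wait for a time exponential in $m$. Noise can also act in the opposite direction and erase a barrier of order $n$.

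In this paper we show that all such effects are dominated by a small change in the payoffs. If the bias toward the new strategy is lowered by $\eps$ per neighbor, the tilted cutwidth bounds the convergence time from above. If the bias is raised by the same amount, it bounds the time from below. The remaining factors are polynomial in $n$, and in the upper bound on the relaxation time the factor is an absolute constant. This holds for every graph when $e^{-2\beta\eps}$ is small compared with $\eps$, and for graphs of bounded degree when $e^{-2\beta\eps}$ is small compared with $1$. We prove that both conditions are sharp, for the upper bound as well as for the lower bound.

The upper bound comes from a maximum principle. We look for the set of players whose joint use of the old strategy is most correlated with the slowest eigenfunction, with a weight that favors large sets. Maximality forces the old strategy to be rare around this set. The set can then be converted along its own optimal ordering, while the clusters that stick to it are removed on the way. For the lower bound we construct a bottleneck that takes account of large clusters only.

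\vspace{0.4cm}
{\noindent\bf Related work}
\vspace{0.2cm}

\noindent
Logit dynamics for local interaction games goes back to Blume \cite{Blume}, and the study of convergence times to Ellison \cite{Ellison}. Energy barriers govern general reversible chains at vanishing temperature \cite{HS}, with prefactors that depend on the state space. Berger, Kenyon, Mossel and Peres \cite{BKMP} and Auletta et al.\ \cite{AFPPP} gave upper bounds for all $\beta$ with polynomial prefactors, in terms of the ordinary cutwidth. These do not profit from the bias, and the cutwidth can be of order $n$ when $\Gamma_*$ is bounded.

Other results at fixed noise concern particular regimes. Young \cite{Young} and Hutchcroft, Rospuskova and Tamuz \cite{HRT} study networks made of small, loosely attached communities. Kreindler and Young \cite{KY} and Arieli et al.\ \cite{ABPY} prove fast diffusion on general networks when the payoff gain and the noise are large enough. Metastability at fixed temperature has been analyzed on specific graphs, such as the square lattice \cite{SS} and random regular graphs \cite{CHK}. We know of no earlier two-sided estimate in terms of $\Gamma_*$ that holds on general graphs with subexponential prefactors.

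Several of our tools are borrowed. The weighted norm on correlation functions is of the kind used for the Kirkwood--Salsburg equations \cite{Ruelle}. Path comparison comes from \cite{JS}, and the existence of an increasing slowest eigenfunction from \cite{Nacu}. Lemma \ref{lemma:Omega} is a variant of the duality between tilted cut and tilted cutwidth in \cite{MS}, and its proof uses submodular uncrossing as in \cite{BS}.

\section{Definitions}

Throughout, $G=(V,E)$ is a connected graph with $n\ge 3$ vertices and degrees $\ud=(d_i)$. For a vector $(a_i)$ we put $|S|_a=\sum_{i\in S}a_i$, and we call $|S|_d$ the \emph{volume} of $S$. We write $\cut(S,S')$ for the number of edges between two disjoint sets, and $S+v$, $S-v$ for the addition or deletion of a vertex. The components of a set are those of the subgraph it induces.

Player $i$ holds a strategy $x_i\in\{+1,-1\}$ and revises it at rate one. She chooses $y$ with probability $(1+e^{-2\beta yK_i})^{-1}$, where $K_i=h_i+\sum_{j\sim i}x_j$ is her \emph{local field}. A coordination game in which $+1$ is risk-dominant corresponds to $\uh=\rho\,\ud$ with $0<\rho<1$, see \cite{MS}. We allow a general field $\uh$.

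We identify a configuration with the set $A=\{i:x_i=-1\}$ of players who use the \emph{old} strategy. The chain is reversible with respect to
\[
\mu(A)=\frac{w(A)}{Z},\qquad w(A)=\exp\big\{-2\beta\big[\cut(A,V\setminus A)+|A|_h\big]\big\}.
\]
Thus $1/Z$ is the stationary probability that everybody plays $+1$. For disjoint sets,
\begin{equation}\label{eq:Product}
w(X\cup Y)=w(X)\,w(Y)\,e^{4\beta\,\cut(X,Y)} .
\end{equation}

For $S\subseteq F\subseteq V$ let
\[
g_F(S;\uh)=\cut(S,F\setminus S)-\cut(S,V\setminus F)-|S|_h .
\]
This function of $S$ is submodular, and $w(F)/w(F\setminus S)=e^{2\beta g_F(S;\uh)}$. The \emph{tilted cutwidth} of $F$ is the minimum, over orderings of $F$, of the largest value of $g_F(\,\cdot\,;\uh)$ on an initial segment (the empty one included). Its maximum over $F\subseteq V$ is $\Gamma_*(G;\uh)$, the exponent in (\ref{eq:MS}). It is non-increasing in $\uh$. Given $\eps\ge 0$, we abbreviate
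\[
\Gamma^+=\Gamma_*(G;\uh+\eps\ud),\qquad \Gamma^-=\Gamma_*(G;\uh-\eps\ud),
\]
so that $\Gamma^+\le\Gamma_*(G;\uh)\le\Gamma^-$.

We use three measures of convergence. Let $T_+$ be the hitting time of $A=\emptyset$. As in \cite{MS},
\[
\tau_+=\max_A\,\inf\{t:\prob^A\{T_+\ge t\}\le e^{-1}\}.
\]
The mixing time $\tmix$ is the first time at which the total variation distance from $\mu$ is at most $1/4$ from every initial state. The relaxation time $\trel$ is the inverse spectral gap of the generator $\cL$.

For $u\in B$ put $\nabla_uf(B)=f(B)-f(B-u)$. The Dirichlet form is
\[
\cE(f,f')=-\mu(f'\cL f)=\sum_B\sum_{u\in B}Q(B,u)\,\nabla_uf(B)\,\nabla_uf'(B),
\qquad \frac1{Q(B,u)}=\frac1{\mu(B)}+\frac1{\mu(B-u)} .
\]
We recall from \cite{LP} that $\tmix\ge\trel\log 2$ and that, for any nontrivial event $\cT$,
\begin{equation}\label{eq:Bottleneck}
\trel\ge \mu(\cT)\,\mu(\cT^c)/\cE(\ind_\cT,\ind_\cT).
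\end{equation}
The event $\{i\in A\}$ gives $\trel\ge1$.

A function is \emph{increasing} if it is non-decreasing with respect to inclusion. The indicators $\chi_W(A)=\ind\{W\subseteq A\}$ are increasing and span all functions. By the FKG inequality \cite{FKG}, increasing functions are non-negatively correlated under $\mu$ and under each $\mu(\,\cdot\,|\,W\subseteq A)$. One consequence is that $\mu\{i\in A\}\le1/2$ when $\uh\ge0$. Finally, the chains from all initial states can be coupled so that inclusion is preserved. Hence $e^{t\cL}$ maps increasing functions to increasing functions.

\section{Main results}

Our main theorem replaces (\ref{eq:MS}) by explicit inequalities.

\begin{thm}\label{thm:Main}
Let $\uh\ge0$, $0<\eps\le1$ and $\beta\eps\ge6$. Then
\begin{equation}\label{eq:Rel}
\frac{e^{2\beta\Gamma^+}}{\Lambda\, n^{4/\eps}}\le\trel\le\Lambda\,e^{2\beta\Gamma^-},
\qquad\quad \tmix\le 8\beta\eps|E|\,\Lambda\,e^{2\beta\Gamma^-}.
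\end{equation}
If moreover $\uh\ge\eps\ud$, then
\begin{equation}\label{eq:Hit}
\max\Big\{\frac{e^{2\beta\Gamma^+}}{\Lambda\, n^{4/\eps}}\,,\ \frac{Z}{3n}\Big\}
\le\tau_+\le 8\beta\eps|E|\,\Lambda\,e^{2\beta\Gamma^-}+40\,n^{7/\eps}Z .
\end{equation}
Here $\Lambda=4$ if $\eps\, e^{2\beta\eps}\ge10^4$. Otherwise one can take $\Lambda=e^{C(\eps)d_{\max}}$, where $C(\eps)$ depends only on $\eps$.
\end{thm}

To recover (\ref{eq:MS}), fix $G$ and $\uh>0$. As $\beta\to\infty$ we have $Z\to1$, and $|\Gamma^\pm-\Gamma_*|\le2\eps|E|$ with $\eps$ arbitrarily small.

The term $Z$, which appears on both sides of (\ref{eq:Hit}), accounts for the wait until no player at all is making a mistake. It is at most $\exp\{ne^{-2\beta h_{\min}}\}$, and hence bounded once $2\beta h_{\min}\ge\log n$. At fixed $\beta$ it may be exponential in $n$, and then $\tmix$ is the better measure of diffusion. Indeed, for $\uh=\rho\ud$, Lemma \ref{lemma:Count} gives $\mu\{x_i=-1\}\le e^{1/2-2\beta\rho}$, so that equilibrium means widespread adoption.

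The upper bound on $\trel$ involves neither the size of the graph nor, when $\Lambda=4$, its degrees. For instance, every connected cubic graph with $\rho\ge\frac13+\eps$ has $\Gamma^-\le2$, as breadth-first order shows, although its cutwidth may be linear in $n$.

\subsection{Large networks at fixed noise}

For a sequence of graphs $G_n$ on $n$ vertices, define the purely combinatorial threshold
\[
\rho_c=\inf\{\rho\ge0:\ \Gamma_*(G_n;\rho\ud)=O(\log n)\}.
\]
By (\ref{eq:Rel}), it locates the transition between fast and slow convergence when $n\to\infty$ before $\beta\to\infty$.

\begin{coro}
Fix $\beta\ge8$ and let $\eps=(\log\beta+12)/(2\beta)$. For the game with $\uh=\rho\ud$ on $G_n$, the mixing time is bounded by a polynomial in $n$ if $\rho>\rho_c+\eps$, and is not so bounded if $0\le\rho<\rho_c-\eps$. If $d_{\max}=O(\log n)$, the same holds with $\eps=6/\beta$.
\end{coro}

\subsection{The size of the shift}

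One would like to take $\eps=0$ in (\ref{eq:Rel}). This is impossible, however small the fixed noise is. In fact the two conditions on $\beta$ and $\eps$ in Theorem \ref{thm:Main} are optimal up to the values of the numerical constants.

\begin{thm}\label{thm:Sharp}
Fix $\beta\ge2$ and $\eps\ge0$ with $\eps\, e^{2\beta\eps}\le1/4$. Each of the following holds along some sequence of graphs with positive fields and $n\to\infty$:
\begin{enumerate}
\item[(a)] $\Gamma^-\le2$, and yet $\trel=e^{\Omega(n)}$;
\item[(b)] $\Gamma^+=\Omega(n)$, and yet $\tmix=O(\log n)$.
\end{enumerate}
If $\beta\eps\le1/100$, both sequences can be chosen with $d_{\max}\le33$ and $\uh=\rho\ud$, $0<\rho<1$.
\end{thm}

Thus, for large $\beta$, the smallest shift for which either bound on $\trel$ holds up to polynomial factors is
\[
\eps=\frac{\log\beta-\log\log\beta+O(1)}{2\beta}\quad\text{for all graphs},
\qquad \eps=\Theta(1/\beta)\quad\text{for bounded degrees}.
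\]
This optimality concerns $\trel$ and $\tmix$. We do not claim that the powers of $n$ in Theorem \ref{thm:Main} are the best possible.

\section{Proofs}

\subsection{Theorem \ref{thm:Main}, upper bounds on $\trel$ and $\tmix$}

Put $\kappa=\beta\eps\ge6$. Let $L=0$ if $\eps e^{2\kappa}\ge10^4$, and $L=d_{\max}+\log(1/\eps)$ otherwise. We prove the theorem with
\[
\Lambda=4e^{4\beta L}.
\]
In the second case $\beta\le\log(10^4/\eps)/(2\eps)$, so indeed $\Lambda\le e^{C(\eps)d_{\max}}$. Write $\Theta=\Lambda e^{2\beta\Gamma^-}$.

The shift gains a factor $e^{-2\kappa d_i}$ for each converted vertex. We split the exponent as $2\kappa d_i=k_i+\sigma_i$, where
\[
\sigma_i=3\ \text{ if } d_i=1,\qquad \sigma_i=\kappa d_i/2\ \text{ if }d_i\ge2 .
\]
Note that $3\le\sigma_i\le\kappa d_i/2$ and $k_i\ge9d_i$. The part $\sigma$ will pay for entropy, while $k$ defines the norm
\[
\|f\|=\max_{W\subseteq V}\ e^{|W|_k}\,|\mu(f\chi_W)| .
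\]

Say that $Y$ is \emph{attached} to $P$ if each component of $Y$ contains a neighbor of a vertex of $P$. The empty set is attached to every set. The next two estimates are proved in Appendix \ref{app:Count}.

\begin{lemma}\label{lemma:Count}
For every vertex $u$, the sum of $e^{-|R|_d/2}$ over connected sets $R\ni u$ is at most $1$.
\end{lemma}

\begin{lemma}\label{lemma:Attached}
Let $\gamma=200\,e^{-2\kappa}/\kappa$. For every $P\subseteq V$, the sum of $e^{|Y|_d-|Y|_k}$ over the sets $Y$ attached to $P$ is at most $e^{\gamma|P|_\sigma}$.
\end{lemma}

The heart of the proof is the following inequality.

\begin{propo}\label{propo:Key}
If $f$ is increasing and $\mu(f)=0$, then $\|f\|\le\Theta\,\|\cL f\|$.
\end{propo}

\begin{proof}
Assume $f\ne0$. All the numbers $\mu(f\chi_W)$ are non-negative by FKG. Let $W$ attain the maximum in $\|f\|$, and put $m=\mu(f\chi_W)>0$ and $\nu=\mu(\,\cdot\,|\,W\subseteq A)$.

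\medskip\noindent\emph{Step 1: the old strategy is rare outside $W$.}
For $Y\subseteq V\setminus W$, FKG and the maximality of $W$ give
\begin{equation}\label{eq:Max}
m\,\nu(\chi_Y)\le\mu(f\chi_{W\cup Y})\le m\,e^{-|Y|_k}.
\end{equation}
In particular $\nu\{i\in A\}\le e^{-9}$ for $i\notin W$. So $\nu\{A\cap Y=\emptyset\}\ge(2/e)^{|Y|}$, again by FKG. If $A$ contains $W$ and avoids $Y$, then $w(A\cup Y)/w(A)\ge w(W\cup Y)/w(W)$ by (\ref{eq:Product}). Summing over such $A$, we obtain
\begin{equation}\label{eq:Dilute}
\frac{w(W\cup Y)}{w(W)}\le\frac{\nu(\chi_Y)}{\nu\{A\cap Y=\emptyset\}}\le(e/2)^{|Y|}\,e^{-|Y|_k}.
\end{equation}

\medskip\noindent\emph{Step 2: discarding obstacles.}
Let $v_1,\dots,v_q$ be an ordering of $W$ that attains its tilted cutwidth in the field $\uh-\eps\ud$. Put $P_j=\{v_1,\dots,v_j\}$ and $s_j=|P_j|_\sigma$. Then $g_W(P_j;\uh)\le\Gamma^--\eps|P_j|_d$, that is,
\begin{equation}\label{eq:Order}
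\frac{w(W)}{w(W\setminus P_j)}\le\exp\{2\beta\Gamma^--|P_j|_k-s_j\},\qquad 0\le j\le q .
\end{equation}
Call $Y\subseteq V\setminus W$ an \emph{obstacle} if, for some $j\ge1$, it is attached to $\{v_j\}$ and $|Y|_d>L+s_j/(12\beta)$. Obstacles are nonempty. By Lemma \ref{lemma:Attached} and the inequality $e^x-1\le xe^x$,
\[
\sum_{Y\text{ obstacle}}e^{-|Y|_k}\le\gamma\sum_{j=1}^q(s_j-s_{j-1})\,
\exp\Big\{\gamma\sigma_{v_j}-L-\frac{s_j}{12\beta}\Big\}.
\]
We claim that this is at most $1/3$. Observe that $\sum_j(s_j-s_{j-1})e^{-s_j/c}\le c$ for all $c>0$. If $\eps e^{2\kappa}\ge10^4$, then $\gamma\le1/(48\beta)$. Since $\sigma_{v_j}\le s_j$, the exponent is at most $-s_j/(16\beta)$, and the total is at most $16\beta\gamma\le1/3$. In the other case we use $\gamma\sigma_{v_j}\le d_{\max}$, and the total is at most $12\beta\gamma\eps=2400e^{-2\kappa}\le1/3$.

Let $\cG$ consist of the sets $A\supseteq W$ that contain no obstacle, and let $N(A)$ be the number of obstacles contained in $A$. The function $(N-1)_+=N-\ind\{N\ge1\}$ is increasing and non-negative, and $\nu(f)>0$. Therefore $\nu(f\ind\{N\ge1\})\le\nu(fN)$ by FKG. With (\ref{eq:Max}) this gives
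\begin{equation}\label{eq:Good}
\mu(f\ind_\cG)\ge m-\sum_{Y\text{ obstacle}}\mu(f\chi_{W\cup Y})\ge\frac23\,m .
\end{equation}

\medskip\noindent\emph{Step 3: removing the clusters that meet $W$.}
For $A\supseteq W$, let $Y_j$ be the union of the components of $A\setminus W$ that contain a neighbor of $P_j$, with $Y_{-1}=Y_0=\emptyset$. Then $X(A)=W\cup Y_q$ is the union of the components of $A$ that meet $W$. Every obstacle contained in $A$ lies in $X(A)$, so $X(A)$ determines whether $A\in\cG$.

Fix a possible value $X$ of $X(A)$, and let $\overline X$ consist of $X$ and its neighbors. By (\ref{eq:Product}) and FKG,
\[
\sum_{A\supseteq W:\,X(A)=X}\mu(A)f(A\setminus X)=w(X)\,\mu\big(f\,\ind\{A\cap\overline X=\emptyset\}\big)\le0 .
\]
Hence (\ref{eq:Good}) implies
\begin{equation}\label{eq:Telescope}
\frac23\,m\le\sum_{A\in\cG}\mu(A)\,\big[f(A)-f(A\setminus X(A))\big].
\end{equation}

We pass from $A\in\cG$ to $A\setminus X(A)$ in stages $j=0,\dots,q$. In stage $j$ we delete the vertices of $Y_j\setminus Y_{j-1}$ one at a time, following a fixed ordering of $V$, and then, if $j<q$, we delete $v_{j+1}$. Every state on this path has the form $B=A\setminus(P_j\cup Y)$ with $Y_{j-1}\subseteq Y\subseteq Y_j$. By (\ref{eq:Product}),
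\[
\frac{w(A)}{w(B)}=\frac{w(W\cup Y)}{w(W\setminus P_j)}\;\exp\{4\beta\,\cut(P_j\cup Y,\,B\setminus W)\}.
\]
Each edge of the last cut has an endpoint in $Y_j\setminus Y_{j-1}$. For $j\ge1$ this set is attached to $\{v_j\}$ and is not an obstacle, and for $j=0$ it is empty. So the cut has at most $L+s_j/(12\beta)$ edges. Using (\ref{eq:Dilute}) and (\ref{eq:Order}), we get
\[
\frac{w(A)}{w(B)}\le\frac{\Theta}{4}\,(e/2)^{|Y|}\exp\Big\{-|P_j|_k-|Y|_k-\frac23s_j\Big\}.
\]
The right-hand side decreases along the path. Thus, if $u$ is the next vertex to be deleted,
\begin{equation}\label{eq:Congestion}
\frac{\mu(A)}{Q(B,u)}=\frac{w(A)}{w(B)}+\frac{w(A)}{w(B-u)}
\le\frac{\Theta}{2}\,(e/2)^{|Y_j|}\exp\Big\{-|P_j|_k-|Y|_k-\frac23s_j\Big\}.
\end{equation}

\medskip\noindent\emph{Step 4: summation.}
Expand each bracket in (\ref{eq:Telescope}) along the path. Group the terms according to the stage $j$, the set $Y_j$, and the position of the move within the stage. There are at most $|Y_j|+1$ positions. Since $Y_j$ determines $Y_{j-1}$, the data of a group determine $Y$ and $u$, and within a group the map $A\mapsto B$ is injective.

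The set $U=(W\setminus P_j)\cup(Y_j\setminus Y)$ also depends only on the group, and $u\in U\subseteq B$. Since $f$ is increasing,
\[
\sum_{B\supseteq U}Q(B,u)\,\nabla_uf(B)\le\cE(f,\chi_U)\le e^{-|U|_k}\,\|\cL f\| .
\]
Now $|U|_k+|P_j|_k+|Y|_k=|W|_k+|Y_j|_k$, and $(|Y_j|+1)(e/2)^{|Y_j|}\le e^{|Y_j|_d}$. By (\ref{eq:Telescope}), (\ref{eq:Congestion}) and Lemma \ref{lemma:Attached},
\[
\frac23\,m\,e^{|W|_k}
\le\frac\Theta2\,\|\cL f\|\sum_{j=0}^qe^{-2s_j/3}\sum_{Y_j\text{ attached to }P_j}e^{|Y_j|_d-|Y_j|_k}
\le\frac\Theta2\,\|\cL f\|\sum_{j=0}^qe^{-(2/3-\gamma)s_j}.
\]
As $\gamma\le1/6$ and $s_j\ge3j$, the last sum is at most $(1-e^{-3/2})^{-1}<4/3$. The left-hand side equals $\frac23\|f\|$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of the upper bounds in (\ref{eq:Rel})]
Some $\chi_W$ has a nonzero projection $f$ on the eigenspace of $\cL$ with eigenvalue $-1/\trel$. This $f$ is the limit of $e^{t/\trel}e^{t\cL}(\chi_W-\mu(\chi_W))$ as $t\to\infty$, so it is increasing. Proposition \ref{propo:Key} gives $\trel\le\Theta$.

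Next let $f_0=\ind_{\{V\}}/\mu(V)-\ind_{\{\emptyset\}}/\mu(\emptyset)$. It is increasing, has mean zero, and $\|f_0\|=e^{|V|_k}$. Since $\trel\le\Theta$, the integral
\[
\psi=\int_0^\infty e^{t/(2\Theta)}\,e^{t\cL}f_0\,dt
\]
converges. It defines an increasing function of mean zero with $-\cL\psi=f_0+\psi/(2\Theta)$. Proposition \ref{propo:Key} now gives $\|\psi\|\le2\Theta e^{|V|_k}$.

Let $p(t)$ be the probability that the coupled chains started from $V$ and $\emptyset$ differ at time $t$. It is non-increasing and bounds the total variation distance from equilibrium. By reversibility, $p(t)\le\sum_i\mu(\chi_{\{i\}}e^{t\cL}f_0)$. Hence
\[
2\Theta\,(e^{t/(2\Theta)}-1)\,p(t)\le\int_0^te^{s/(2\Theta)}p(s)\,ds\le n\|\psi\|\le2\Theta\, n\,e^{|V|_k}.
\]
So $p(t)\le1/4$ for $t=2\Theta(|V|_k+\log 5n)$. This time is at most $8\kappa|E|\Theta$, because $|V|_k\le4\kappa|E|-3n$.
\end{proof}

\subsection{Theorem \ref{thm:Main}, lower bound on $\trel$}

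Put $\ell=(\log n)/\kappa$, so that $e^{2\beta\ell}=n^{2/\eps}$. Since $\trel\ge1$, we may assume $\Gamma^+>\ell$. Let $F$ be an inclusion-minimal set whose tilted cutwidth in the field $\uh+\eps\ud$ equals $\Gamma^+$, and write $g=g_F(\,\cdot\,;\uh+\eps\ud)$. For disjoint $S,S'\subseteq F$,
\begin{equation}\label{eq:g}
g(S\cup S')=g(S)+g(S')-2\,\cut(S,S'),\qquad g(S)\le|S|_d .
\end{equation}
The following lemma is proved in Appendix \ref{app:Omega}.

\begin{lemma}\label{lemma:Omega}
There is a nonempty family $\Omega\subseteq2^F$, closed under taking subsets, such that:
(i) $g\ge0$ on $\Omega$;
(ii) if $S\in\Omega$, $v\in F$ and $S+v\notin\Omega$, then $g(S+v)\ge\Gamma^+$.
\end{lemma}

\begin{proof}[Proof of the lower bound in (\ref{eq:Rel})]
Call a set \emph{small} if its volume is at most $\ell$, and \emph{large} otherwise. By (ii) and (\ref{eq:g}), every small subset of $F$ is in $\Omega$. Let $\cT$ be the event that the union of the large components of $F\setminus A$ belongs to $\Omega$. This event is preserved when $A$ is enlarged.

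We use a Peierls estimate. If $Y$ is a union of components of $F\setminus A$, then $\cut(Y,A)\ge\cut(Y,F\setminus Y)$, and (\ref{eq:Product}) gives
\begin{equation}\label{eq:Peierls}
\mu(A)\le\mu(A\cup Y)\,\exp\{-2\beta g(Y)-2\kappa|Y|_d\}.
\end{equation}
On $\cT$ every component of $F\setminus A$ lies in $\Omega$. For $i\in F$, it follows from (i), (\ref{eq:Peierls}) and Lemma \ref{lemma:Count} that $\mu(\cT\cap\{i\notin A\})\le e^{1/2-2\kappa}$. Since $\mu\{i\notin A\}\ge1/2$, we have $\mu(\cT^c)\ge0.49$.

Now suppose that $A\in\cT$ and $A-v\notin\cT$, which forces $v\in F$. Let $Y\in\Omega$ be the union of the large components of $F\setminus A$, and let $R$ be the union of the small components adjacent to $v$. After the move, the union of the large components has changed, so it equals $Y'=(Y\cup R)+v$, and $Y'\notin\Omega$.

List the vertices of $R$ component by component. By (i) and (\ref{eq:g}), each initial segment $R'$ satisfies $g(R')\le g(R)+\ell$. We can go from $Y$ to $Y'$ by adding $R$ and then $v$, or by adding $v$ and then $R$. Applying (ii) and (\ref{eq:g}) to the first set outside $\Omega$ on each route, we get respectively
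\begin{equation}\label{eq:Routes}
\max\{g(Y\cup R),\,g(Y')\}\ge\Gamma^+-\ell,\qquad\quad g(Y')\ge\Gamma^+-\ell-2|R|_d .
\end{equation}

Let $A^*=A\cup Y\cup R\in\cT$. We have $Q(A,v)\le\min\{\mu(A),\mu(A-v)\}$, and (\ref{eq:Peierls}) applies both to $(A,Y\cup R)$ and to $(A-v,Y')$. We claim that
\begin{equation}\label{eq:Exit}
Q(A,v)\le\mu(A^*)\exp\Big\{-2\beta(\Gamma^+-\ell)-2\kappa|Y\cup R|_d+|R|_d-\frac{\eps d_v}{4}\Big\}.
\end{equation}
If $|R|_d\ge\eps d_v/4$, this follows from the first inequality in (\ref{eq:Routes}). Otherwise it follows from the second, because then $4\beta|R|_d-2\kappa d_v\le-\kappa d_v\le-\eps d_v/4$.

The quadruple $(A^*,Y,R,v)$ determines $A$. By Lemma \ref{lemma:Count},
\[
\sum_Ye^{-2\kappa|Y|_d}\le\exp\{ne^{-(2\kappa-1/2)\ell}\}\le e,
\qquad
\sum_Re^{-(2\kappa-1)|R|_d}\le\exp\{d_v\,e^{3/2-2\kappa}\}.
\]
The last bound is at most $e^{\eps d_v/4}$ if $\eps e^{2\kappa}\ge10^4$, and at most $e^{d_{\max}}\le\Lambda/4$ otherwise. Summing (\ref{eq:Exit}) therefore yields
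\[
\cE(\ind_\cT,\ind_\cT)\le\frac e4\,\Lambda\,n^{1+2/\eps}\,e^{-2\beta\Gamma^+}\mu(\cT).
\]
The result follows from (\ref{eq:Bottleneck}), since $n\ge3$ and $\eps\le1$.
\end{proof}

\subsection{Theorem \ref{thm:Main}, hitting time}

In view of (\ref{eq:Rel}), it remains to show that $\max\{\trel,Z/(3n)\}\le\tau_+\le\tmix+40n^{7/\eps}Z$.

\begin{proof}[Proof of (\ref{eq:Hit})]
Let $t>\tau_+$. Once the chain started from $V$ hits $\emptyset$, all the coupled chains agree. Hence $p(t)\le e^{-1}$. Evaluating the increasing eigenfunction along the two extreme chains gives $e^{-t/\trel}\le p(t)$. So $t\ge\trel\ge1$. The stationary chain enters $\emptyset$ at rate at most $n/Z$, whence
\[
1-e^{-1}\le\prob^\mu\{T_+<t\}\le(1+nt)/Z .
\]
Thus $t\ge Z/(3n)$, which completes the lower bound.

For the upper bound, let $\cA$ be the event that all components of $A$ have volume at most $3\ell$. A connected set $R$ is a component of $A$ with probability at most $w(R)\le e^{-2\kappa|R|_d}$, since $\uh\ge\eps\ud$. By Lemma \ref{lemma:Count},
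\[
\mu(\cA^c)\le ne^{-3(2\kappa-1/2)\ell}\le n^{-4.75}\le0.01 .
\]
Join each $A\in\cA$ to $\emptyset$ by deleting its vertices, one component after another. Every state $B$ on this path has $\cut(B,A\setminus B)\le3\ell/2$, so $w(A)/w(B)\le n^{6/\eps}w(A\setminus B)$. For a given move $(B,u)$, the sum of $\mu(A)/Q(B,u)$ over the paths that use it is therefore at most $2n^{6/\eps}Z$. By Cauchy--Schwarz, every $\varphi$ with $\varphi(\emptyset)=0$ satisfies
\[
\mu(\varphi^2\ind_\cA)\le2n^{7/\eps}Z\;\cE(\varphi,\varphi).
\]
Take $\varphi(A)=\prob^A\{T_+>t\}$ with $t=40n^{7/\eps}Z$. The spectral decomposition of the chain killed at $\emptyset$ gives $\cE(\varphi,\varphi)\le\max_{x\ge0}xe^{-2tx}=1/(2et)$. It follows that $\mu(\varphi)\le0.01+(40e)^{-1/2}\le0.11$. From any initial state, then,
\[
\prob\{T_+>\tmix+t\}\le0.25+0.11<e^{-1}.\qedhere
\]
\end{proof}

\subsection{Theorem \ref{thm:Sharp}}

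An example for one value of $\eps$ serves for all smaller values, so we may assume $\eps>0$. When a vertex $v$ is appended to an initial segment of $F$, the function $g_F(\,\cdot\,;\uh')$ changes by $2r-d_v-h'_v$, where $r$ is the number of later neighbors of $v$ in $F$.

\begin{proof}[Proof for general graphs]
Put $p=(1+e^{2\beta\eps})^{-1}$. The hypothesis gives $p\ge\frac12e^{-2\beta\eps}\ge2\eps$.

\emph{(a) Two hubs.} Take two hubs with $m$ common neighbors of degree two, and attach $m$ leaves to each hub. Let $\uh-\eps\ud$ be $1$ on the leaves and $0$ elsewhere. Order any $F$ with the leaves first, the hubs next, and the remaining vertices last. No increment is positive, so $\Gamma^-=0$.

Let $\cT$ be the event that both hubs play $-1$. Then $\mu(\cT)\le1/2$. Given $\cT$, the other players are independent. A leaf plays $-1$ with probability $p$, and a vertex of degree two plays $+1$ with probability $q\le e^{-4\beta(1-\eps)}<p/2$. The local field at a hub has mean $2m(\eps+q-p)=-\Omega(m)$. By Hoeffding's inequality, $\cE(\ind_\cT,\ind_\cT)\le e^{-\Omega(m)}\mu(\cT)$, and (\ref{eq:Bottleneck}) applies.

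\emph{(b) A star.} Choose $a>0$ so small that $\delta=\eps+a$ satisfies $p':=(1+e^{2\beta\delta})^{-1}>\delta$. Take the star with $m$ leaves and $\uh=(1-\delta)\ud$. Suppose that $j$ leaves precede the center in an ordering of $V$. In the field $\uh+\eps\ud$, the values of $g_V$ just before and just after the center are $aj$ and $am-(2-a)j$. Hence $\Gamma^+\ge a^2m/3$.

In the monotone coupling, each update of a leaf is with probability $p'$ of a kind that gives $+1$ whatever the center plays. So at any given time $t\ge1$, with probability $1-e^{-\Omega(m)}$, at least $0.6\,p'm$ leaves play $+1$ in all the chains. The local field at the center is then at least $(1.2p'-\delta)m\ge0.2\,\delta m$. With probability $1-o(1)$, therefore, every update of the center during $[1,3\log m]$ gives $+1$ in all the chains. Also with probability $1-o(1)$, the center is updated during $[1,\log m]$ and every leaf during $[\log m,3\log m]$. All the chains then agree at time $3\log m$.
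\end{proof}

For bounded degrees we use standard facts about random regular graphs \cite{Bol,HLW}. Given $k\ge3$ and $\delta>0$, there is $\alpha>0$ such that, with high probability, a random $k$-regular graph on $N$ vertices is connected and
\begin{equation}\label{eq:Expansion}
\cut(S,S^c)\ge(k-2-\delta)|S|\qquad\text{whenever }|S|\le\alpha N .
\end{equation}
Moreover, its girth exceeds any given constant with probability bounded away from zero.

\begin{proof}[Proof for bounded degrees]
Assume $\beta\eps\le1/100$.

\emph{(a) An expander with pendant paths.} Let $G_0$ be a connected $23$-regular graph satisfying (\ref{eq:Expansion}) with $\delta=1/(20\beta)$. Attach ten paths of length two to each of its $N$ vertices, and take $\rho=\frac13+\eps$.

Consider the field $\ud/3$. Order any $F$ by listing the pendant paths first, each from its tip, and then $G_0$ in breadth-first order. A tip has a positive increment only if its neighbor is in $F$. That increment is $2/3$, and the next one is at most $-2/3$. A vertex of $G_0$ has increment $2r-44$, with $r\le22$ except at the root, where $r\le23$. So $\Gamma^-\le2$.

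Now sum over the pendant paths in the actual field. The partition function of a path is at most $1+3e^{-2\beta}$ if its base plays $+1$. It is at least $e^{-2\beta}+e^{-6\beta\rho}\ge2e^{-6\beta\rho}$ if its base plays $-1$. Thus the set $S$ of vertices of $G_0$ that play $+1$ has law proportional to $\lambda^{|S|}e^{-2\beta\,\cut_{G_0}(S,S^c)}$, where
\[
\lambda\le e^{126\beta\rho}\Big(\frac{1+3e^{-4}}{2}\Big)^{10}\le e^{42\beta-5.1}.
\]
By (\ref{eq:Expansion}), a component of $S$ of size $s\le\alpha N$ has weight at most $e^{-5s}$. A vertex lies in at most $(23e)^{s-1}$ connected sets of size $s$ \cite{BCKL}, and their total weight is at most $e^{-5}2^{1-s}$.

Let $\cT$ be the event that all components of $S$ have size at most $t=(\alpha N-1)/23$. For $i\in G_0$ we have $\mu(\cT\cap\{i\in S\})\le2e^{-5}$, so $\mu(\cT^c)\ge0.48$. An exit from $\cT$ creates a single component of size in $(t,\alpha N]$, and deleting that component leads back into $\cT$. Hence $\cE(\ind_\cT,\ind_\cT)\le N^22^{-t}\mu(\cT)$, and $\trel=e^{\Omega(n)}$.

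\emph{(b) A cubic expander.} Let $G$ be a connected cubic graph of girth larger than $2r+1$ that satisfies (\ref{eq:Expansion}) with $\delta=\eps$. The constant $r$ is chosen below. Take $\rho=\frac13-2\eps$. The field $\uh+\eps\ud$ equals $1-3\eps$, so $\Gamma^+\ge2\eps\lfloor\alpha n\rfloor$.

We apply Theorem 3 of Mossel and Sly \cite{MoSl}. For $u$ on the sphere of radius $r$ around $v$, let $a_u$ be the largest change in the probability of $x_v=+1$, conditional on the sphere, that is caused by changing $x_u$ alone. For fixed degree, radius, field and $\beta$, their theorem gives $\tmix=O(\log n)$ provided that $\sum_ua_u\le1/4$ for every $v$.

The ball of radius $r$ is a tree rooted at $v$. Put $b=e^{-2\beta}$, and write the odds of $+1$ at a vertex, within its own subtree, as $b\xi$. Below the root, the values at a vertex and at its two children satisfy
\[
\xi=z\,\phi(\xi_1)\,\phi(\xi_2),\qquad \phi(\xi)=\frac{1+\xi}{1+b^2\xi},\qquad z=e^{-12\beta\eps}\ge\frac12 .
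\]
We have $z\phi(\xi)^2>\xi$ on $[0,3/b^2]$. Indeed, if $b^2\xi\le1/3$ then $z\phi(\xi)^2\ge\frac9{32}(1+\xi)^2>\xi$. On the rest of the interval, $\xi>32$ and $z\phi(\xi)^2\ge\xi^2/32$. Since $\phi$ is increasing, there is $r_0$ such that $\xi\ge3/b^2$ at all non-root vertices at distance at least $r_0$ from the sphere, for every boundary condition.

The derivative of $\log\phi$ with respect to $\log\xi$ is at most $(1+b^2\xi)^{-1}$. This is at most $1$ everywhere and at most $1/4$ at those vertices. As $0\le\log\phi\le4\beta$, we get $a_u=O(4^{-r})$. The sphere has $3\cdot2^{r-1}$ vertices, so the condition holds for large $r$.
\end{proof}

\appendix

\section{Proof of Lemmas \ref{lemma:Count} and \ref{lemma:Attached}}\label{app:Count}

\begin{proof}[Proof of Lemma \ref{lemma:Count}]
We use the percolation method for counting connected sets \cite{Kesten}. Close each edge independently with probability $q=e^{-1/2}$, and note that $1-q\ge q^2$. The open cluster of $u$ equals $R$ if a fixed spanning tree of $R$ is open and all the edges leaving $R$ are closed. This has probability at least
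\[
q^{2(|R|-1)+\cut(R,V\setminus R)}\ge q^{|R|_d}.
\]
These events are disjoint for different $R$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:Attached}]
Let $\zeta_u$ be the sum of $e^{|R|_d-|R|_k}$ over connected sets $R\ni u$. Since $k_i\ge\frac32d_i$ for all $i$, Lemma \ref{lemma:Count} gives $\zeta_u\le e^{3d_u/2-k_u}$. So $\zeta_u\le e^{9/2-2\kappa}\le100e^{-2\kappa}$ in all cases, and $\zeta_u\le e^{3-3\kappa}$ if $d_u\ge2$.

If $d_v\ge2$, then $\sum_{u\sim v}\zeta_u\le100\,d_ve^{-2\kappa}=\gamma\sigma_v$. If $v$ is a leaf, its neighbor is not a leaf, because $G$ is connected and $n\ge3$. Then $\sum_{u\sim v}\zeta_u\le e^{3-3\kappa}\le3\gamma=\gamma\sigma_v$. Decomposing $Y$ into components, we see that the sum in the lemma is at most $\exp\{\sum_{v\in P}\sum_{u\sim v}\zeta_u\}\le e^{\gamma|P|_\sigma}$.
\end{proof}

\section{Proof of Lemma \ref{lemma:Omega}}\label{app:Omega}

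Call $U\subseteq F$ \emph{reachable} if it has an ordering whose initial segments $U_t$ all satisfy $g(U_t)<\Gamma^+$. The empty set is reachable because $\Gamma^+>0$. Let $\Omega$ consist of all subsets of reachable sets.

Suppose that $U$ is reachable and $S\subseteq U$, and let $M$ minimize $g$ among the sets with $S\subseteq M\subseteq U$. By submodularity,
\[
g(U_t\cap M)\le g(U_t)+g(M)-g(U_t\cup M)\le g(U_t),
\]
so $M$ is reachable.

To prove (ii), assume that $g(S+v)<\Gamma^+$. If $v\in M$, then $S+v\subseteq M$. If $v\notin M$, then $g(M+v)\le g(M)+g(S+v)-g(S)<\Gamma^+$, so $M+v$ is reachable. In both cases $S+v\in\Omega$.

To prove (i), assume that $g$ is negative on some subset of $U$, and take $S=\emptyset$. Then $M$ is reachable and nonempty, and $g(M)<0$. By the minimality of $F$, the tilted cutwidth of $F\setminus M$ is less than $\Gamma^+$. For $S'\subseteq F\setminus M$,
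\[
g(M\cup S')=g(M)+g_{F\setminus M}(S';\uh+\eps\ud).
\]
Listing $M$ first and then $F\setminus M$ in an optimal order shows that $F$ is reachable. This contradicts the fact that its tilted cutwidth is $\Gamma^+$. \hfill$\Box$

\end{document}
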